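\documentclass[aps,prl,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Bi-large neutrino mixing and the number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

  Bi-large schemes assume that the large lepton mixing angles are about
  three times the Cabibbo angle, and then fit sizeable corrections. We
  derive the factor three, as the number of colours, together with its
  correction. In a renormalizable theory with quark-lepton unification and
  a $Z_3$ family symmetry the lightest neutrino is massless and
  $|U_{e1}|^{-2}-1=9\,(|V_{ud}|^{-2}-1)$, whatever the phases and the
  heavy neutrino masses. With no fitted parameter, the Cabibbo and reactor
  angles then give $\sin^2\theta_{12}=0.3089\pm0.0015$, which is
  $0.9\sigma$ from the latest global fit. The relation is radiatively
  stable, and it leaves the atmospheric angle and the CP phases free.

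\end{abstract}

\maketitle

\section{introduction}

Whether quark and lepton mixing have a common origin is one of the oldest
questions raised by neutrino oscillations. A numerical hint was pointed
out by Boucenna, Morisi, T\'ortola and Valle~\cite{BMTV}, whose
\emph{bi-large} ansatz reads
\begin{equation}\label{BL}
\sin\theta_{13}=\lambda\,,\qquad
\sin\theta_{12}=\sin\theta_{23}=3\lambda\,,
\end{equation}
with $\lambda$ close to the sine of the Cabibbo angle. The coefficient
three was read off the data, and a fitted shift of the three sines was
needed to reproduce the observed angles.

Later work obtained the orders of magnitude in Eq.~(\ref{BL}) from Abelian
symmetries~\cite{DMV}, and replaced the shift by CKM-like charged lepton
rotations~\cite{Roy,Chen}. This led to four patterns, T1 to
T4~\cite{Status}, which have been confronted with the first JUNO data in
Ref.~\cite{Zoom}. The two that keep $\theta_{12}=\theta_{23}$ in the
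neutrino sector, T3 and T4, are disfavoured at $2\sigma$ or more. The other
two take the sines of $(\theta_{12},\theta_{23},\theta_{13})$ to be
$(2\lambda,1-\lambda,\lambda)$ and $(2\lambda,3\lambda,\lambda)$,
respectively, and adjust one phase. In all four the dependence on $\lambda$
is postulated. Finite groups can enforce
$\theta_{12}=\theta_{23}$~\cite{TFH}, but that construction makes no
reference to the quarks.

Meanwhile the solar angle has become a precision observable. JUNO finds
$\sin^2\theta_{12}=0.3036\pm0.0064$~\cite{JUNO}, and the NuFIT~7.0
analysis~\cite{NuFIT} gives, for normal ordering and without the tabulated
atmospheric data,
\begin{equation}\label{data}
\begin{array}{l}
\sin^2\theta_{12}=0.3039^{+0.0054}_{-0.0055}\,,\\[1mm]
\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057}\,.
\end{array}
\end{equation}
A link with the Cabibbo angle should now hold at the percent level.

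\vskip2.mm
Here we derive such a link from a Lagrangian. Let $V$ and $U$ be the quark
and lepton mixing matrices, and define two angles by their first entries,
\begin{equation}
\cos\theta_C=|V_{ud}|\,,\quad
\cos\Theta=|U_{e1}|=\cos\theta_{12}\cos\theta_{13}\,.
\end{equation}
Our result is that the lightest neutrino is massless and
\begin{equation}\label{main}
\tan\Theta=3\tan\theta_C\,.
\end{equation}
The factor three appears because an $SU(4)$ generator is traceless, so that
one lepton must balance three colours of quarks. At tree level
Eq.~(\ref{main}) holds to one part in $10^5$, and we also give its exact
form. With $\lambda=\sin\theta_C$ it becomes
\begin{equation}\label{series}
\sin\Theta=\frac{3\lambda}{\sqrt{1+8\lambda^2}}
=3\lambda-12\lambda^3+\dots
\end{equation}
The $3\lambda$ of Eq.~(\ref{BL}) thus appears as the first term of a known
function. The higher terms lower it from $0.675$ to $0.570$, and take the
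place of the fitted correction to the solar angle.

The ingredients are familiar. Lepton number as a fourth colour is due to
Pati and Salam~\cite{PS}, and the Clebsch factor $-3$ is well known from
the mass relations of Georgi and Jarlskog~\cite{GJ}. That such factors can
magnify lepton mixing was shown in Refs.~\cite{BB,BPW}. That two
right-handed neutrinos leave a massless state, whose direction is set by
the Dirac matrix alone, is a standard feature of minimal seesaw
models~\cite{LS}. Other quark-lepton relations have been obtained from
bimaximal or maximal mixing~\cite{QLC,Antusch}, from vacuum
alignment~\cite{AtoZ}, and from mixing with vector-like
fermions~\cite{BarrChen}. To our knowledge, Eq.~(\ref{main}) and the
mechanism that enforces it are new.

\section{bi-large mixing from three colours}

We begin with the data. In terms of the standard angles,
Eq.~(\ref{main}) says that
\begin{equation}\label{solar}
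\sin^2\theta_{12}=1-\frac{1-\lambda^2}{(1+8\lambda^2)\cos^2\theta_{13}}\,.
\end{equation}
The unitary CKM fit gives $\lambda=0.22501\pm0.00068$~\cite{PDG} (the
Wolfenstein parameter differs from our $\lambda$ by only
$3\times10^{-5}$). Hence $|U_{e1}|^2=0.6756\pm0.0014$ and, with the reactor
angle of Eq.~(\ref{data}),
\begin{equation}\label{pred}
\sin^2\theta_{12}=0.3089\pm0.0015\,.
\end{equation}
This is $0.9\sigma$ from the global fit and $0.8\sigma$ from JUNO alone.
Equivalently, the data measure the coefficient in Eq.~(\ref{main}) to be
\begin{equation}
\frac{\tan\Theta}{\tan\theta_C}=2.97\pm0.04\,.
\end{equation}

Table~\ref{tab1} compares this with earlier schemes. The pattern T2 lies at
least $2\sigma$ above the measured solar angle. The trimaximal relation
TM$_1$, $|U_{e1}|^2=2/3$~\cite{TM1}, which has the same form as ours, lies
about $2.5\sigma$ above it. The pattern T1 fits the solar angle and also
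predicts $\theta_{23}$ and the Dirac phase, but its inputs are assumed and
its $\theta_{23}$ is near the edge of the $3\sigma$ range,
$0.441\le\sin^2\theta_{23}\le0.581$~\cite{NuFIT}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Scheme & $\sin^2\theta_{12}$ & $\sin^2\theta_{23}$ & Link to $\theta_C$\\
\hline
Eq.~(\ref{BL}), no shift & $0.456$ & $0.456$ & assumed\\
T1 & $0.30$--$0.31$ & $\simeq0.57$ & assumed\\
T2 & $0.315$--$0.325$ & $\simeq0.5$ & assumed\\
TM$_1$ & $0.317$--$0.319$ & free & none\\
Eq.~(\ref{main}) & $0.308$--$0.310$ & free & derived\\
\hline
Best fit~\cite{NuFIT} & $0.3039$ & $0.480$ & \\
\hline
\end{tabular}
\caption{Solar and atmospheric angles in several schemes. The intervals
  come from varying $\theta_{13}$ over its $3\sigma$ range. The entries for
  T1 and T2 are from Ref.~\cite{Zoom}.}
\label{tab1}
\end{center}
\end{table}

\vskip3.mm
\emph{Derivation of the sum rule.}
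Consider three families, each with a right-handed neutrino $\nu^c$ and a
gauge singlet $S$, and the mass terms
\begin{equation}\label{Wm}
\begin{split}
W={}&u^TM_uu^c+d^TM_dd^c+e^TM_ee^c\\
&+\nu^TM_D\nu^c+\nu^{cT}MS+\tfrac12S^T\mu S\,.
\end{split}
\end{equation}
The model given below enforces the following $1+2$ block structure:
\begin{equation}\label{tex}
\begin{array}{ll}
M_u=\begin{pmatrix}x&y^T\\0&B\end{pmatrix},&
M_D=\begin{pmatrix}x&-3y^T\\0&B\end{pmatrix},\\[4mm]
M_d=\mathrm{diag}(z_d,C_d)\,,&M_e=\mathrm{diag}(z_e,C_e)\,,\\[1mm]
M=\mathrm{diag}(M_1,\hat M)\,,&\mu=\mathrm{diag}(0,\hat\mu)\,.
\end{array}
\end{equation}
The numbers $x,z_d,z_e,M_1$, the two-vector $y$ and the $2\times2$ matrices
$B,C_d,C_e,\hat M$ and $\hat\mu=\hat\mu^T$ are complex and independent. We
assume that the diagonal blocks, other than the zero in $\mu$, are
invertible. We also assume that the unmixed states of $M_d$ and $M_e$ are
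the lightest ones, $|z_d|=m_d$ and $|z_e|=m_e$.

As usual $V=U_u^\dagger U_d$ and $U=U_e^\dagger U_\nu$, where
$U_f^\dagger M_f^*M_f^TU_f$ and $U_\nu^Tm_\nu U_\nu$ are diagonal. The
first columns of $U_d$ and $U_e$ can be taken to be $e_1=(1,0,0)^T$, so
that
\begin{equation}\label{rows}
V_{kd}=(U_u)_{1k}^*\,,\qquad U_{ei}=(U_\nu)_{1i}\,.
\end{equation}
We now show that both $|U_{e1}|$ and $|V_{ud}|$ are controlled by the
length of the single vector
\begin{equation}
w=(B^T)^{-1}y\,.
\end{equation}

Integrating out $\nu^c$ and $S$ gives the double seesaw formula
$m_\nu=M_D(M^T)^{-1}\mu M^{-1}M_D^T$~\cite{MV}. The first column of $M_D$
drops out, because $M$ is block diagonal and the first row and column of
$\mu$ vanish. Using $y^T=w^TB$ we obtain
\begin{equation}\label{mnu}
m_\nu=\begin{pmatrix}9\,w^T\hat m\,w&-3\,w^T\hat m\\
-3\,\hat m\,w&\hat m\end{pmatrix},
\end{equation}
where $\hat m=B(\hat M^T)^{-1}\hat\mu\hat M^{-1}B^T$. This matrix has rank
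two and annihilates $n=(1,3w^T)^T$, for every $\hat m$. By
Eq.~(\ref{rows}), the electron-row entry of the massless state has squared
modulus $1/(1+9|w|^2)$. If that state is $\nu_1$,
\begin{equation}\label{lep}
\tan^2\Theta=9\,|w|^2\,.
\end{equation}

For the quarks, let $n_0=(1,-w^T)^T$ and $G=M_u^*M_u^T$. From
Eq.~(\ref{tex}) one has $M_u^Tn_0=x\,e_1$ and $M_u^*e_1=x^*e_1$. Hence
$Gn_0=|x|^2e_1$, that is, $n_0=|x|^2G^{-1}e_1$. The first component of this
equation gives $|x|^2=1/(G^{-1})_{11}$, and its squared norm then gives
\begin{equation}
1+|w|^2=\frac{(G^{-2})_{11}}{[(G^{-1})_{11}]^2}\,.
\end{equation}
By Eq.~(\ref{rows}), $(G^{-p})_{11}=\sum_k|V_{kd}|^2m_k^{-2p}$ with
$k=u,c,t$. Setting $\rho_k=m_u^2/m_k^2$ we arrive at the exact sum rule
\begin{equation}\label{exact}
\frac1{|U_{e1}|^2}-1=9\left[
\frac{\sum_k|V_{kd}|^2\rho_k^2}{\big(\sum_k|V_{kd}|^2\rho_k\big)^2}-1
\right],
\end{equation}
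which contains only observables.

The quark masses matter very little. Write the fraction in
Eq.~(\ref{exact}) as $b/a^2$, and put $T=\tan^2\theta_C$, so that
$|V_{ud}|^{-2}=1+T$. Since $\rho_u=1$ and $\rho_t\le\rho_c\le1$, unitarity
implies
\begin{equation}
|V_{ud}|^2\le b\le a\le|V_{ud}|^2(1+T\rho_c)\,.
\end{equation}
Therefore $b/a^2\le1/a\le1+T$. In the other direction,
$b/a^2\ge(1+T)/(1+T\rho_c)^2\ge(1+T)(1-2T\rho_c)$. Together these give
\begin{equation}\label{bound}
1-\frac{2m_u^2}{m_c^2|V_{ud}|^2}\le
\frac{\tan^2\Theta}{9\tan^2\theta_C}\le1\,.
\end{equation}
For $m_u/m_c\simeq0.002$ the interval is narrower than $10^{-5}$, which
proves Eq.~(\ref{main}).

With inverted ordering the massless state would be $\nu_3$, and the same
argument would give $\sin^2\theta_{13}\simeq0.68$. The ordering must
therefore be normal.

\vskip3.mm
\emph{No other constraint.}
Conversely, take any fermion masses and mixing matrices that satisfy
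Eq.~(\ref{exact}), with $m_1=0$ and all other masses nonzero. They can be
reproduced by Eq.~(\ref{tex}) as follows.

Choose $M_d=\mathrm{diag}(m_d,m_s,m_b)$ and
$M_u=V^T\mathrm{diag}(m_u,m_c,m_t)R$, where the unitary matrix $R$ makes
the first column of $M_u$ proportional to $e_1$. This fixes $x$, $y$, $B$
and hence $w$. Rephase the electron so that $U_{e1}>0$. By
Eq.~(\ref{exact}) the vectors $(U_{\mu1},U_{\tau1})^T$ and $3U_{e1}w$ have
the same length, so some $\Omega\in U(2)$ maps the first to the second. Put
$U_e=\mathrm{diag}(1,\Omega)$, $U_\nu=U_eU$ and
\begin{equation}
\begin{array}{l}
M_e=U_e^*\,\mathrm{diag}(m_e,m_\mu,m_\tau)\,,\\[1mm]
m_\nu=U_\nu^*\,\mathrm{diag}(0,m_2,m_3)\,U_\nu^\dagger\,.
\end{array}
\end{equation}
Then $M_e$ is block diagonal. The matrix $m_\nu$ is symmetric and
annihilates $n$, so it has the form of Eq.~(\ref{mnu}). Its block $\hat m$
is obtained, for any invertible $\hat M$, from
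$\hat\mu=\hat M^TB^{-1}\hat m\,(B^T)^{-1}\hat M$.

Thus $m_1=0$ and Eq.~(\ref{exact}) exhaust the content of
Eq.~(\ref{tex}). In particular, the best-fit values of $\theta_{13}$,
$\theta_{23}$ and the Dirac phase can all be accommodated.

Equation~(\ref{mnu}) also makes precise the structure suggested in
Ref.~\cite{BMTV}. The Cabibbo angle enters only the first row and column,
through $|w|\simeq\tan\theta_C$, while the remaining block is arbitrary. If
$C_e$ is anarchic~\cite{HMW}, meaning that $\Omega$ follows the Haar
measure, then $(U_{\mu3},U_{\tau3})$ is uniform on a sphere and
$\sin^2\theta_{23}$ is uniform on $[0,1]$. The second large angle is then
typical, and Eq.~(\ref{exact}) still holds for each member of the ensemble.

\vskip3.mm
\emph{A model.}
It remains to enforce Eq.~(\ref{tex}) by symmetry. We use a supersymmetric
version of minimal quark-lepton unification~\cite{Smirnov,FPW}, with gauge
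group $SU(4)\otimes SU(2)_L\otimes U(1)_R$ and hypercharge $Y=R+(B-L)/2$.
The fields and their $Z_3$ charges are listed in Table~\ref{tab2}. Matter
parity is imposed as usual.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Fields & Representation & $Z_3$\\
\hline
$F_1,\,F_a\ \ (Q,L)$ & $(4,2,0)$ & $1,\,0$\\
$F^u_1,\,F^u_a\ \ (u^c,\nu^c)$ & $(\bar4,1,-1/2)$ & $-1,\,0$\\
$F^d_1,\,F^d_a\ \ (d^c,e^c)$ & $(\bar4,1,1/2)$ & $-1,\,0$\\
$S_1,\,S_a$ & $(1,1,0)$ & $1,\,0$\\
\hline
$H_u,\,\Phi_u$ & $(1,2,1/2),\ (15,2,1/2)$ & $0,\,-1$\\
$H_d,\,\Phi_d$ & $(1,2,-1/2),\ (15,2,-1/2)$ & $0,\,0$\\
$\chi,\,\bar\chi$ & $(4,1,1/2),\ (\bar4,1,-1/2)$ & $0,\,0$\\
$\Sigma_0,\,\Sigma,\,\bar\Sigma$ & $(15,1,0)$ & $0,\,1,\,-1$\\
\hline
\end{tabular}
\caption{Field content, with $a=2,3$. The fields in the upper part are odd
  under matter parity.}
\label{tab2}
\end{center}
\end{table}

The most general renormalizable superpotential containing matter fields is
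\begin{equation}\label{WY}
\begin{split}
W={}&\tilde x\,F_1H_uF^u_1+\tilde y_b\,F_1\Phi_uF^u_b
+\tilde B_{ab}\,F_aH_uF^u_b\\
&+F_1(zH_d+z'\Phi_d)F^d_1\\
&+F_a(C_{ab}H_d+C'_{ab}\Phi_d)F^d_b\\
&+\chi\,(g_1F^u_1S_1+g_{ab}F^u_aS_b)+\tfrac12\hat\mu_{ab}S_aS_b\,.
\end{split}
\end{equation}
The colour-singlet doublets in $\Phi_u$ and $\Phi_d$ lie along
$T_{15}=\mathrm{diag}(1,1,1,-3)$. They therefore give leptons $-3$ times
the mass that they give quarks, whereas $H_u$ and $H_d$ treat the two
alike. The first line of Eq.~(\ref{WY}) yields $M_u$ and $M_D$ of
Eq.~(\ref{tex}). The next two yield
\begin{equation}
\begin{array}{l}
C_d=C\langle H_d\rangle+C'\langle\Phi_d\rangle\,,\\[1mm]
C_e=C\langle H_d\rangle-3C'\langle\Phi_d\rangle\,,
\end{array}
\end{equation}
and likewise $z_d$ and $z_e$, so that these are all independent. The last
line yields $M$ and $\mu$. Neither a family alignment of vacuum expectation
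values nor an equality between couplings is required.

We check that the Higgs sector has the vacuum needed. The Standard Model
singlet directions are the fourth components $v,\bar v$ of $\chi,\bar\chi$
and the components $\sigma_0,\sigma,\bar\sigma$ of the adjoints along
$T_{15}$. All other $F$-terms vanish on these directions by symmetry.
Absorbing trace factors, the superpotential reduces to
\begin{equation}
\begin{split}
W_H={}&v\bar v\,(m_\chi+g\sigma_0)+m_0\sigma_0^2+g_0\sigma_0^3\\
&+(m+k\sigma_0)\,\sigma\bar\sigma+f\sigma^3+\bar f\bar\sigma^3\,.
\end{split}
\end{equation}
With $m'=m+k\sigma_0$, it is stationary at
\begin{equation}
\begin{gathered}
\sigma_0=-\frac{m_\chi}{g}\,,\quad
\sigma^3=-\frac{m'^3}{27f^2\bar f}\,,\quad
\bar\sigma=-\frac{3f\sigma^2}{m'}\,,\\
g\,v\bar v=-2m_0\sigma_0-3g_0\sigma_0^2-k\sigma\bar\sigma\,,
\end{gathered}
\end{equation}
and the $D$-terms vanish for $|v|=|\bar v|$. For generic couplings this
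breaks $Z_3$ and leaves exactly the Standard Model gauge group.

The allowed terms $H_dH_u$, $H_d\Sigma\Phi_u$, $\Phi_d\Sigma_0H_u$ and
$\Phi_d\Sigma\Phi_u$ fill the $2\times2$ doublet mass matrix with four
independent nonzero entries. The usual tuning of its determinant leaves one
light pair of doublets. Since no entry vanishes, each light doublet has
both an $H$ and a $\Phi$ component. The fields that break $Z_3$ have no
renormalizable coupling to matter, so Eq.~(\ref{tex}) is preserved. We take
$v\sim10^{16}$~GeV, which puts the $SU(4)$ Landau pole, near $10^3v$, at
about the Planck scale. Non-renormalizable terms are assumed to be
negligible.

\vskip3.mm
\emph{Radiative corrections.}
The superpotential is not renormalized in perturbation theory~\cite{GSR},
so the factor $-3$ and the zeros in Eq.~(\ref{tex}) are protected.
Corrections enter only through wave-function factors. Those due to gauge
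loops alone are family blind and cancel in the mixing matrices, to all
orders. The remaining ones involve Yukawa couplings, and we now estimate
them.

Let $Y_f$ be the Yukawa matrices, $h_f=Y_f^*Y_f^T$, and let a dot denote
$16\pi^2\,d/d\ln Q$, with $Q$ the renormalization scale. Below $v$ we
assume the minimal supersymmetric spectrum plus the heavy neutrinos. The
one-loop equations are~\cite{RGE}
\begin{equation}
\begin{array}{l}
\dot Y_f^T=Y_f^T(3h_f+h_{f'}+\alpha_f)\,,\\[1mm]
\dot m_\nu=(h_e+h_\nu)^Tm_\nu+m_\nu(h_e+h_\nu)+\alpha\,m_\nu\,.
\end{array}
\end{equation}
Here $f'$ is the weak partner of $f$, the $\alpha$'s are numbers, and
$Y_\nu$ includes only the heavy neutrinos that have not yet decoupled.

Neglect the first-family Yukawa eigenvalues. Each lightest state is then a
null vector, $Y_f^Tn_f=0$, and it remains one if $\dot n_f=-h_{f'}n_f$. The
same $n_\nu$ also remains a null vector of $m_\nu$. Since $h_fn_f=0$, the
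product $n_f^\dagger n_{f'}$ is constant, and only the norms in
$|n_f^\dagger n_{f'}|/(|n_f||n_{f'}|)$ run. This gives
\begin{equation}\label{run}
\begin{split}
16\pi^2\frac{d\ln|V_{ud}|}{d\ln Q}&=
\sum_{j=s,b}y_j^2|V_{uj}|^2+\sum_{k=c,t}y_k^2|V_{kd}|^2\,,\\
16\pi^2\frac{d\ln|U_{e1}|}{d\ln Q}&=
\sum_{\ell=\mu,\tau}y_\ell^2|U_{\ell1}|^2+(h_\nu)_{ee}\,,
\end{split}
\end{equation}
where $(h_\nu)_{ee}\simeq9y_t^2|V_{td}|^2$ at the scale $v$.

The top coupling thus always comes with $|V_{td}|^2\simeq7\times10^{-5}$.
Between 1~TeV and $v$ one has $\ln(v/\mathrm{TeV})/16\pi^2\simeq0.19$. For
$y_t\lesssim1$, each of the two top-induced terms then shifts
Eq.~(\ref{solar}) by at most about $2\times10^{-4}$, and they do so in
opposite directions. The charged lepton sum is at most
$y_\tau^2\sin^2\Theta$, with $y_\tau^2\simeq10^{-4}(1+\tan^2\beta)$, and it
raises the low-energy solar angle. To leading logarithmic accuracy,
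\begin{equation}
|\Delta\sin^2\theta_{12}|\lesssim2\times10^{-4}+10^{-5}(1+\tan^2\beta)\,.
\end{equation}
For $\tan\beta\lesssim10$ this is smaller than the error in
Eq.~(\ref{pred}). Threshold corrections involve the same couplings without
the large logarithm, provided the soft terms are family universal and the
light doublets have comparable $H$ and $\Phi$ components.

\section{summary and outlook}

We have replaced the empirical rule $\sin\theta_{12}\approx3\lambda$ by the
exact sum rule of Eq.~(\ref{exact}), which reduces to
$\tan\Theta=3\tan\theta_C$. It follows from $SU(4)$ and a $Z_3$ acting on
the first family. Unlike the earlier bi-large patterns it involves no
postulated coefficient and no fitted phase, and it gives the measured solar
angle within one standard deviation. The model also requires normal
ordering with $m_1=0$. With the splittings of Ref.~\cite{NuFIT}, this means
$\sum_i m_i\simeq59$~meV and an effective mass for neutrinoless double beta
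decay between $1.5$ and $3.7$~meV.

The result has definite limits. It fixes one combination of $\theta_{12}$
and $\theta_{13}$, and it retains neither $\theta_{12}=\theta_{23}$ nor
$\sin\theta_{13}=\lambda$. The atmospheric angle and the CP phases are not
predicted, and the mass hierarchies and the smallness of $V_{cb}$ are
inputs. The charges were chosen with the present data known, so the real
test lies with future measurements.

JUNO expects to reach about $0.5\%$ on
$\sin^2\theta_{12}$~\cite{JUNOproj}, which would separate
Eq.~(\ref{pred}) from TM$_1$ by about four standard deviations. The Cabibbo
angle will then matter as much as the solar one, since Eq.~(\ref{solar})
gives $d\sin^2\theta_{12}/d\lambda\simeq2.1$. Individual determinations of
$\lambda$ from kaon and nuclear decays range from about $0.223$ to
$0.228$~\cite{PDG}, a spread larger than the error of the unitary fit used
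here. If Eq.~(\ref{main}) is correct, reactor neutrinos provide an
independent measurement of the Cabibbo angle.

\end{document}
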